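# A short proof that weak bisimulation approximants for BPP do not converge below ω²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofman and Totzke proved two lower bounds for approximants of weak bisimilarity on Basic Parallel Processes: $\omega^2$ when a move is one weak step, and $\omega\cdot2$ when a move is a whole word. We derive both from one system with six rule schemes and three short lemmas. The same proof raises the second bound to $\omega^2$. The idea is to label processes by ordinals so that a process can move silently to every process with a smaller label.

## 1. Definitions and results

A *BPP system* is a finite set of rules $X\xrightarrow{x}\alpha$. Here $X$ is a variable, $x$ is a visible action or the silent action $\tau$, and $\alpha$ is a *process*, that is, a finite multiset of variables. We write multisets as products and the empty one as $\varepsilon$. The rule gives a step $X\beta\xrightarrow{x}\alpha\beta$ for every $\beta$.

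For a word $w$ of visible actions, write $\alpha\overset{w}{\Rightarrow}\beta$ if some run from $\alpha$ to $\beta$ spells $w$ once its $\tau$'s are deleted. We omit $w$ when it is empty.

*Weak bisimilarity* $\approx$ is the largest symmetric relation such that, if $\alpha\approx\beta$, every move $\alpha\overset{w}{\Rightarrow}\alpha'$ has an answer $\beta\overset{w}{\Rightarrow}\beta'$ with $\alpha'\approx\beta'$. It is an equivalence [5].

The *word approximants* are defined by recursion on the ordinal $\gamma$:

> $\alpha\approx^W_\gamma\beta$ if, for every $\delta<\gamma$, every move $\alpha\overset{w}{\Rightarrow}\alpha'$ has an answer $\beta\overset{w}{\Rightarrow}\beta'$ with $\alpha'\approx^W_\delta\beta'$, and likewise with $\alpha$ and $\beta$ exchanged.

These relations are reflexive and symmetric, and they decrease as $\gamma$ grows. Hofman and Totzke [1] also consider three variants:

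- *Long-long* approximants allow only words with $|w|\le1$.
- *Short-long* approximants allow only single steps as moves, still with weak answers.
- *Parikh* approximants allow the answer to permute $w$.

Each variant removes moves or adds answers. By induction, each therefore contains $\approx^W_\gamma$ at level $\gamma$. The *convergence index* of a hierarchy is the least level at which it equals $\approx$ in every BPP system.

### Previous results

Hirshfeld and Jančar conjectured that the long-long approximants converge by level $\omega\cdot2$ (see [6]). Harwood, Moller and Setzer [2] proved the upper bound $\omega^\omega$. Hofman and Totzke refuted the conjecture. Their main result consists of two lower bounds on the convergence index:

- $\omega^2$ for long-long approximants [1, Theorem 5.1];
- $\omega\cdot2$ for word approximants, and hence for Parikh approximants [1, Theorem 5.2 and Remark 5.3].

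I know of no later improvement or simplification. The subject is also treated in Hofman's dissertation [3], whose full text I have not consulted.

### What is new

**Theorem.** *For every $k\in\mathbb N$ there is a BPP system with $k+4$ variables that has processes $\alpha,\beta$ with*
$$\alpha\approx^W_{\omega\cdot k}\beta\qquad\text{and}\qquad\alpha\not\approx\beta .$$
*Hence all four hierarchies have convergence index at least $\omega^2$.*

This contains both bounds of [1], and improves $\omega\cdot2$ to $\omega^2$ for word and Parikh approximants. Section 2 is the entire proof and uses only the definitions above. Section 3 compares it with the original. The appendix, which the theorem does not need, recovers the additional features of the examples in [1], such as having only one visible action.

## 2. Proof of the theorem

The variables are $X_0,\dots,X_k$, two *tokens* $A_0,A_1$, and $R$. The visible actions are $a_0,a_1,c$. **Subscripts of $A$ and $a$ are read modulo 2.** The rules are

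$$
\begin{array}{ll}
X_i\xrightarrow{\tau}X_{i-1}\quad(i\ge1),\qquad & X_i\xrightarrow{\tau}X_iA_{i+1},\\[3pt]
A_j\xrightarrow{\tau}\varepsilon, & A_j\xrightarrow{a_j}R,\\[3pt]
R\xrightarrow{\tau}\varepsilon, & R\xrightarrow{x}RR\quad(x\in\{\tau,a_0,a_1,c\}).
\end{array}
$$

A *state* of *level* $i$ is a process
$$p=X_i\,A_i^{\,n}\,A_{i+1}^{\,m},\qquad\text{and its rank is}\quad \operatorname{rk}p=\omega\cdot i+n .$$
Thus $n$ counts the tokens of the kind that $X_i$ cannot generate. Every ordinal below $\omega\cdot(k+1)$ is the rank of a state.

Three facts can be read off the rules.

- Every process reachable from a state has the form $pR^r$, with $p$ a state.
- A silent run from a state creates no $R$.
- $R\overset{w}{\Rightarrow}R^s$ for every word $w$ and every $s\ge0$.

**Lemma 1.** *If $p,q$ are states with $\operatorname{rk}p>\operatorname{rk}q$, then $p\Rightarrow qA_0A_1$.*

*Proof.* Write $qA_0A_1=X_iA_i^nA_{i+1}^m$. Its rank is $\operatorname{rk}q+1\le\operatorname{rk}p$. If $p$ has level $i$, it already contains at least $n$ copies of $A_i$. Otherwise $p$ has a higher level, so we can descend to $X_{i+1}$, generate $n$ copies of $A_{i+2}=A_i$, and descend to $X_i$. In either case, finish by generating $m$ copies of $A_{i+1}$ and erasing the surplus tokens. ∎

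**Lemma 2.** *If $p,q$ are states of rank at least $\gamma$, then $pR^r\approx^W_\gamma qR^r$ for all $r\ge0$.*

*Proof.* We use induction on $\gamma$. Let $\delta<\gamma$. By symmetry it suffices to answer a move $pR^r\overset{w}{\Rightarrow}p'R^s$, where $p'$ is a state.

If $\operatorname{rk}p'\le\delta$, put $q'=p'$. Otherwise let $q'$ be any state of rank $\delta$. Then $p'R^s\approx^W_\delta q'R^s$, by reflexivity or by the induction hypothesis. Since $\operatorname{rk}q'\le\delta<\operatorname{rk}q$, Lemma 1 gives $qR^r\Rightarrow q'A_0A_1R^r$. It remains to check that
$$A_0A_1R^r\overset{w}{\Rightarrow}R^s .$$

- If $r>0$, keep one $R$, erase everything else, and use $R\overset{w}{\Rightarrow}R^s$.
- If $r=0$ and $w$ is empty, then $s=0$. Erase both tokens.
- If $r=0$ and $w$ is nonempty, its first letter was performed by a token, so $w=a_jv$. Use $A_0A_1\Rightarrow A_j\xrightarrow{a_j}R\overset{v}{\Rightarrow}R^s$. ∎

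**Lemma 3.** *States of different ranks are not weakly bisimilar.*

*Proof.* Suppose a state $p$ is weakly bisimilar to a state of smaller rank. Choose a state $u\approx p$ of least rank, and let $i$ be its level. By Lemma 1,
$$p\Rightarrow uA_0A_1\overset{a_i}{\Rightarrow}u .$$
So there is an answer $u\overset{a_i}{\Rightarrow}u'R^s$, with $u'$ a state and $u'R^s\approx u$. Since $R$ can perform $c$ and $u$ has no move $\overset{c}{\Rightarrow}$, we have $s=0$. Hence $u'\approx p$.

The visible step of this answer consumes an $A_i$, because no $R$ exists before it. If the level stays at $i$, no $A_i$ is generated. So either the level drops, or it stays the same and the number of $A_i$'s drops. In both cases $\operatorname{rk}u'<\operatorname{rk}u$, contradicting the choice of $u$. ∎

The states $X_kA_k$ and $X_k$ have ranks $\omega\cdot k+1$ and $\omega\cdot k$. Lemma 2 gives $X_kA_k\approx^W_{\omega\cdot k}X_k$, and Lemma 3 gives $X_kA_k\not\approx X_k$. Every ordinal below $\omega^2$ is at most some $\omega\cdot k$, so the theorem follows. ∎

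## 3. Comparison and credit

The proof in [1] uses a separate construction for each bound. For long-long approximants, it analyses the possible plays in a system for $\omega\cdot2$ and then indicates how to stack further gadgets. For word approximants, it uses another system and five auxiliary claims, two of them proved by inductions with case analyses of the players' options. A further ladder gadget passes from $\omega$ to $\omega+k$.

Here one argument treats all $k$ and all four hierarchies, with no analysis of optimal play. The new device is to alternate the kind of token generated along a single silent chain $X_k\to\dots\to X_0$. This gives Lemma 1, which supplies both the answers in Lemma 2 and the distinguishing move in Lemma 3.

Several ingredients are borrowed. Silently generated, erasable tokens appear in [1], as does a token that becomes a looping variable in order to answer a whole word. A counter that is refilled whenever a finite control descends also underlies the $\omega^2$ lower bound for weak simulation on one-counter nets [4]. The strategy in Lemma 2, "copy the target if it is small, otherwise go to $\delta$", is the folklore strategy for the transition system in which each ordinal steps to all smaller ones.

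The gap between $\omega^2$ and $\omega^\omega$ is not addressed here, nor are the decidability results for subclasses in [1].

## Appendix. One visible action and norm zero

Hofman and Totzke remark that their example for word approximants has one visible action and only variables of *norm zero*, meaning that each can silently reach a deadlock. Their systems are also *decreasing*: for some linear order on the variables, no rule produces a variable greater than the one it rewrites. The $\omega^2$ bound holds under all three restrictions at once.

**Proposition.** *For every $k$ there is a decreasing BPP system with one visible action, all of whose variables have norm zero, in which $\approx^W_{\omega\cdot k}$ differs from $\approx$.*

*Proof.* Keep the two rules for $X_i$, now for $1\le i\le k+2$, and let $X_0$ stand for $\varepsilon$. Replace $R$ by four *flags* $R_0,R_1,Q_0,Q_1$. For $j\in\{0,1\}$ and $x\in\{\tau,a\}$, the other rules are
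$$A_j\xrightarrow{a}R_j,\qquad R_j\xrightarrow{x}R_jR_j,\qquad R_j\xrightarrow{\tau}Q_j,\qquad Q_1\xrightarrow{a}Q_0,\qquad Q_0\xrightarrow{a}\varepsilon,$$
together with $V\xrightarrow{\tau}\varepsilon$ for every token or flag $V$.

Every variable can silently reach $\varepsilon$. The system is decreasing for the order
$$X_{k+2}>\dots>X_1>A_1>A_0>R_1>R_0>Q_1>Q_0 .$$
Define states and ranks as before. Every process reachable from a state has the form $p\rho$, with $p$ a state and $\rho$ a multiset of flags. We follow the three lemmas.

**Step 1. Lemma 1 holds whenever $\operatorname{rk}p\ge\omega\cdot2$.** For targets of positive level the proof is unchanged. For a target of level $0$, descend through $X_2$ and $X_1$, which between them generate both kinds of token, and erase the surplus.

**Step 2. If $p,q$ are states of rank at least $\omega\cdot2+\gamma$, then $p\rho\approx^W_\gamma q\rho$ for every multiset $\rho$ of flags.** We use induction on $\gamma$. Given $\delta<\gamma$ and a run $p\rho\overset{w}{\Rightarrow}p'\rho'$, choose $q'$ as in Lemma 2, with the rank threshold $\omega\cdot2+\delta$ in place of $\delta$. Then $p'\rho'\approx^W_\delta q'\rho'$, and $q\Rightarrow q'A_0A_1$ by Step 1. It remains to show $A_0A_1\rho\overset{w}{\Rightarrow}\rho'$.

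Follow the given run, copying the steps of flags and skipping the silent steps of other variables. The remaining steps have the form $A_j\xrightarrow{a}R_j$. For each $j$, imitate the first such step by $A_j\xrightarrow{a}R_j\xrightarrow{\tau}R_jR_j$, which leaves a spare $R_j$. Imitate each later one by applying $R_j\xrightarrow{a}R_jR_j$ to the spare. At the end, erase the spares and the unused tokens.

**Step 3. A state $p$ of rank at least $\omega\cdot2$ is not weakly bisimilar to any state of smaller rank.** We need a replacement for the test by $c$. Let the *length* of a process be the supremum of the lengths of the words it can perform. Let $\mu(\alpha)$ be the least finite positive length of a process silently reachable from $\alpha$, or $\infty$ if there is none. Weak bisimilarity preserves length, and therefore preserves $\mu$.

The variable $Q_j$ has length $j+1$, and all other variables have infinite length. Every variable can be erased silently, and only flags of index $j$ can silently yield $Q_j$. Hence $\mu(\alpha)=\infty$ if $\alpha$ has no flags. Otherwise $\mu(\alpha)=j+1$, where $j$ is the least index of a flag in $\alpha$.

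Now choose a state $u\approx p$ of least rank, and suppose $\operatorname{rk}u<\operatorname{rk}p$. Let $j$ be the level of $u$ modulo 2. By Step 1, $p\overset{a}{\Rightarrow}uR_j\Rightarrow u$. So there is a run
$$u\overset{a}{\Rightarrow}\beta\Rightarrow u'\qquad\text{with }\beta\approx uR_j\text{ and }u'\approx u .$$
Since $\mu(u')=\mu(u)=\infty$, the process $u'$ is a state. The only visible step of the run is some $A_l\xrightarrow{a}R_l$, so all flags of $\beta$ have index $l$. As $\mu(\beta)=j+1$, we get $l=j$. The run thus consumes an $A_j$, and $\operatorname{rk}u'<\operatorname{rk}u$ exactly as in Lemma 3. This contradicts the choice of $u$.

By Steps 2 and 3, the states $X_{k+2}A_{k+2}$ and $X_{k+2}$ are related by $\approx^W_{\omega\cdot k}$ but not by $\approx$. ∎
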